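\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\U{\mathcal{U}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Int}{int}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Gorenstein skein algebras]{Gorenstein skein algebras of surfaces with boundary in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the skein algebra of a surface with non-empty boundary and negative Euler characteristic is an Auslander--Gorenstein, Cohen--Macaulay maximal order. This holds for every semisimple group, over every field, and at every value of the quantum parameter. For simply connected groups, the two homological properties survive when the boundary loops are given arbitrary scalar values.
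\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field and $R$ a Noetherian $k$-algebra. The grade $j(Y)$ of an $R$-module $Y$ is the least $i$ with $\Ext^i_R(Y,R)\neq 0$. One calls $R$ \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides, and $j(Y')\geq i$ for each finitely generated left or right module $Y$ and each submodule $Y'\subset \Ext^i_R(Y,R)$. It is \emph{Cohen--Macaulay} if
$$j(Y)+\GK Y=\GK R$$
for each non-zero finitely generated $Y$. A Noetherian domain is a \emph{maximal order} if no larger subring $R'$ of its skew field of fractions satisfies $aR'b\subset R$ with $a,b\neq 0$. This is the noncommutative form of normality. Background can be found in \cite{MR} and \cite{Bj}.

We establish these properties for the standard quantizations of character varieties. Let $G$ be a connected complex semisimple group of rank $r$, with weight lattice $P$, character lattice $X\subset P$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. We put $\rho=\sum\omega_i$ and $\lambda^*=-w_0\lambda$. Fix $q\in k^\times$, together with a root $q^{1/D}\in k$, where $D(P,P)\subset \Z$. Let $\U$ be Lusztig's quantum group with divided powers over $k$. Its finite dimensional integrable modules form a ribbon category, with braiding $c$. The tilting modules with weights in $X$ form a ribbon subcategory. In characteristic zero and away from roots of unity, every module is tilting.

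Let $\Sigma$ be a compact connected oriented surface with $p\geq 1$ boundary circles and $\chi(\Sigma)<0$. The \emph{skein algebra} $\Sk=\Sk_q(\Sigma,G)$ is spanned by the ribbon graphs in $\Sigma\times[0,1]$ colored by these tilting modules, modulo the local relations of the ribbon category. The product is stacking.

We use a concrete description of $\Sk$. Present $\Sigma$ as a disc with $m=1-\chi(\Sigma)\geq 2$ bands, and number the $n=2m$ ends of the bands along the boundary of the disc. Write $e^+,e^-\in\{1,\ldots,n\}$ for the two ends of a band $e$. For a tuple of modules $V=(V_e)$, set
$$V^{[e^+]}=V_e,\qquad V^{[e^-]}=V_e^*,\qquad [V]=V^{[1]}\otimes\cdots\otimes V^{[n]}.$$
Let $\beta:[V]\otimes[W]\to[V\otimes W]$ be the map which uses $c$ to move the factors of $[V]$ to the right, past factors of $[W]$. Here $(V_e\otimes W_e)^*=W_e^*\otimes V_e^*$. Cutting the bands gives the following, see \cite{Co} and \cite{BBJ}.

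\begin{definition}\label{skein}
The algebra $\Sk$ is the direct sum of the spaces of invariants $[T]^{\U}$, over all tuples $T$ of tilting modules with weights in $X$, modulo the relation below. Its product is induced by $\beta$.

Let $f:T_e\to T_e'$ be a morphism, and let $x$ be an invariant tensor with $T_e$ in position $e^+$ and $(T'_e)^*$ in position $e^-$. Then applying $f$ to $x$ in position $e^+$ gives the same element as applying $f^*$ in position $e^-$.
\end{definition}

This algebra is also the quantum moduli algebra of Alekseev, Grosse and Schomerus \cite{AGS} and Buffenoir and Roche \cite{BR}, see proposition \ref{symbols}. For $q=1$ and $k=\C$ it is the coordinate ring $\C[G^m]^G$ of the character variety, where the properties above belong to classical invariant theory.

For $G=SL_2$ one obtains the Kauffman bracket skein algebra, up to a choice of signs. It is finitely generated by Bullock \cite{Bu}, a Noetherian domain by Przytycki and Sikora \cite{PS}, and a maximal order by Paprocki \cite{Pa}. For general $G$ and transcendental $q$, Baseilhac, Faitg and Roche \cite{BFR} proved that $\Sk$ is a finitely generated Noetherian domain. To our knowledge it has been open, for general $G$, whether $\Sk$ is a maximal order or has finite injective dimension, even when $q$ is transcendental.

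We first reduce these questions to a semigroup. A \emph{twisted semigroup algebra} $k^\alpha[S]$ is an algebra with a basis $(x_s)_{s\in S}$ such that $x_sx_{s'}=\alpha(s,s')x_{s+s'}$, with $\alpha(s,s')\in k^\times$.

\begin{theorem}\label{deform}
There is a semigroup $S$, consisting of the lattice points of a pointed rational polyhedral cone and independent of $k$ and $q$, such that $\Sk$ has an $\N$-filtration with $F_0=k$ and $\gr\Sk\cong k^\alpha[S]$.
\end{theorem}
\noindent
The proof is in section \ref{proofofdeform}. It uses the string degeneration of Caldero \cite{Ca} and Alexeev and Brion \cite{AB}. Degenerations of this kind were built for classical character varieties by Manon \cite{M2}. Rigal and Zadunaisky \cite{RZ2} used them to obtain homological properties of quantum flag varieties, and we follow their method in section \ref{proofofmain}.

Write $\Int(S)$ for the set of points of $S$ in the relative interior of its cone. Over any field, the commutative algebra $k[S]$ is Gorenstein exactly when $\Int(S)$ is a translate of $S$, see \cite[section 6.3]{BH}. When $G$ is simply connected, orient each boundary circle $\gamma$ of $\Sigma$, and let $Z_{\gamma,i}\in\Sk$ be the loop parallel to $\gamma$, colored by the indecomposable tilting module $T(\omega_i)$. These $pr$ elements are central, because any ribbon graph can be moved off a collar of the boundary.

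\begin{theorem}\label{interior}
The semigroup $S$ has rank $-\chi(\Sigma)\dim G$, and $\Int(S)=w+S$ for some $w\in S$. If $G$ is simply connected, $w$ is the leading exponent of $\prod_{\gamma,i}Z_{\gamma,i}$.
\end{theorem}
\noindent
This is proved in section \ref{proofofinterior}. We can now state the main result.

\begin{theorem}\label{maintheorem}
For every $G$, $k$ and $q$, the algebra $\Sk_q(\Sigma,G)$ is
\begin{enumerate}
\item a finitely generated Noetherian domain with $\GK\Sk=-\chi(\Sigma)\dim G$,
\item a maximal order,
\item Auslander--Gorenstein and Cohen--Macaulay.
\end{enumerate}
\end{theorem}
\noindent
Section \ref{proofofmain} contains the proof, along with a consequence at roots of unity. Our last theorem concerns the quantizations of relative character varieties.

\begin{theorem}\label{relative}
Let $G$ be simply connected. The $Z_{\gamma,i}$ generate a polynomial ring, over which $\Sk$ is a free module. For every $t\in k^{pr}$, the algebra
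$$\Sk_t=\Sk/(Z_{\gamma,i}-t_{\gamma,i})$$
is Auslander--Gorenstein and Cohen--Macaulay, and $\GK\Sk_t=-\chi(\Sigma)\dim G-pr$.
\end{theorem}
\noindent
We prove it in section \ref{boundary}. The case $G=SL_2$, $q=1$, $k=\C$ goes back to Whang \cite{Wh}, who showed that the symbols of the boundary traces form a regular sequence. Our arguments need a non-empty boundary, and we prove nothing about closed surfaces.

\section{Proof of theorem \ref{deform}.}\label{proofofdeform}

Let $\prec$ be the total order on $P$ which first compares the heights $\langle\lambda,2\rho^\vee\rangle$, and breaks ties lexicographically. It is compatible with addition and refines the dominance order. Of the two standard braidings we take the one for which, on weight vectors,
\begin{equation}\label{braid}
c(x\otimes y)\in k^\times\, y\otimes x+(\text{terms } y'\otimes x' \text{ with } \wt y'<\wt y).
\end{equation}
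The mirror braiding replaces $\Sk$ by its opposite algebra, which does not affect our results.

Let $\Delta(\lambda)$ be the Weyl module, and let $\nabla(\lambda)=\Delta(\lambda^*)^*$. We use the following standard facts, which hold for all $k$ and $q$. See \cite[chapters 27, 29, 31]{Lu}, \cite{Kan}, \cite[appendix]{Do}, and \cite{Kas} for (F3).

\begin{enumerate}
\item[(F1)] If $\lambda$ is dominant and all weights of $V$ are $\preceq\lambda$, then restriction to the weight space gives $\Hom(\Delta(\lambda),V)=V_\lambda$ and $\Hom(V,\nabla(\lambda))=(V_\lambda)^*$.

\item[(F2)] Call a module \emph{good} if it has a filtration by modules $\nabla(\lambda)$. Tensor products of good modules are good. If $V$ is good, then $\Ext^{>0}(k,V)=0$, and $\dim V^{\U}$ is the multiplicity of the trivial Weyl character in the character of $V$. There is a finite resolution
$$\cdots\to T^2\to T^1\to T(\lambda)\to\nabla(\lambda)\to 0$$
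by tilting modules, in which all weights of $T^1$ are $<\lambda$.

\item[(F3)] The module $\nabla(\lambda)$ has a weight basis $B(\lambda)$, the dual canonical basis, which we identify with the crystal of highest weight $\lambda$. For $b\in B(\lambda)$ we have $E_i^{(a)}b=\tilde e_i^{\,a}b$ if $a=\varepsilon_i(b)$, and $E_i^{(a)}b=0$ if $a>\varepsilon_i(b)$.

\item[(F4)] Let $\OO$ be the space of matrix coefficients of modules with weights in $X$, with its maps $V^*\otimes V\to\OO$ and its two commuting actions of $\U$. For dominant $\lambda\in X$, let $\OO_{\preceq\lambda}$ be spanned by the coefficients of modules whose weights are all $\preceq\lambda$. Then
$$\OO_{\preceq\lambda}/\OO_{\prec\lambda}\cong\Delta(\lambda)^*\otimes\nabla(\lambda).$$
The coefficient $f\otimes y\in V^*\otimes V$ is sent to $\sum_u (f\circ \iota_u)\otimes \pi_u(y)$, where $\iota_u:\Delta(\lambda)\to V$ and $\pi_u:V\to\nabla(\lambda)$ correspond under (F1) to dual bases of $V_\lambda$ and $(V_\lambda)^*$.
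\end{enumerate}

By (F1), a non-zero map $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ is unique up to a scalar. Normalizing on highest weight vectors makes $A=\bigoplus_{\lambda\in P_+}\nabla(\lambda)$ a $\U$-module algebra.

Fix a reduced word $(i_1,\ldots,i_\ell)$ for $w_0$. The \emph{string} $a(b)\in\N^\ell$ of $b\in B(\lambda)$ records the exponents used when one applies the largest possible power of $\tilde e_{i_1}$, then of $\tilde e_{i_2}$, and so on. This process ends at the highest weight vector, so the pair $(\lambda,a(b))$ determines $b$. These pairs form the set $\Lambda\subset P\times\Z^\ell$ of all lattice points of a rational polyhedral cone. Changing the reduced word changes the strings by a map composed of sums, differences and minima of integral linear forms. Both facts are in \cite{Li} and \cite{BZ}.

We write $b_s$ for the basis vector indexed by $s\in\Lambda$, and regard $\wt$, $\varepsilon_i$ and $\varphi_i=\varepsilon_i+\langle\wt,\alpha_i^\vee\rangle\geq 0$ as functions on $\Lambda$. The function $\wt(\lambda,a)=\lambda-\sum a_u\alpha_{i_u}$ is linear. For $s=(s_1,\ldots,s_n)$ in $\Gamma=(P\times\Z^\ell)^n$, let $\mu_j\in P$ be the first coordinate of $s_j$, and put
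$$\nu_0=0,\qquad \nu_j=\wt s_1+\cdots+\wt s_j.$$

\begin{definition}
Let $S_n$ be the set of $s\in\Lambda^n$ such that $\nu_n=0$ and
\begin{equation}\label{LR}
\varepsilon_i(s_j)\leq\langle\nu_{j-1},\alpha_i^\vee\rangle\quad\text{for all } i,j.
\end{equation}
Let $\Gamma'\subset\Gamma$ be the subgroup on which $\mu_{e^+}\in X$ and $\mu_{e^-}=\mu_{e^+}^*$ for every band $e$. We set $S=S_n\cap\Gamma'$.
\end{definition}

Write $\nabla_\mu=\nabla(\mu_1)\otimes\cdots\otimes\nabla(\mu_n)$. The tensor product rule for crystals and (F2) give
\begin{equation}\label{count}
\#\{s\in S_n \text{ with first coordinates }\mu\}=\dim\nabla_\mu^{\U}.
\end{equation}

\begin{proposition}\label{strings}
For $s,s'\in\Lambda$, the product $b_sb_{s'}$ is a non-zero multiple of $b_{s+s'}$ plus a combination of basis vectors with lexicographically smaller strings. Each of $S_n$ and $S$ is the set of lattice points of a pointed rational polyhedral cone.
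\end{proposition}

\begin{proof}
Let $0\neq y\in\nabla(\lambda)$, and let $a$ be the maximum of $\varepsilon_i$ on the basis vectors occurring in $y$. By (F3), the operator $E_i^{(a)}$ sends those with $\varepsilon_i=a$ to distinct basis vectors and kills the rest. Hence
\begin{equation}\label{eps}
a=\max\{a':E_i^{(a')}y\neq 0\}.
\end{equation}
Now apply to $y$ the highest divided power of $E_{i_1}$ which does not kill it, then that of $E_{i_2}$, and so on. The exponents form the largest string occurring in $y$, and the end result is a non-zero highest weight vector.

Suppose that $y,y'$ are weight vectors, with maxima $a,a'$ in (\ref{eps}). By the coproduct formula, $E_i^{(a+a')}(yy')$ is a power of $q$ times $(E_i^{(a)}y)(E_i^{(a')}y')$, and higher divided powers kill $yy'$. Iterate this along the reduced word. The last product is non-zero, so all earlier ones are too. This proves the first claim.

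The same formula, (\ref{eps}) and the first claim give $\varepsilon_i(s+s')\leq\varepsilon_i(s)+\varepsilon_i(s')$. The function $\varepsilon_i$ is the first string coordinate for a reduced word beginning with $i$. It therefore extends to a continuous, homogeneous, rational piecewise linear function on the cone of $\Lambda$. Being subadditive, it is convex, so (\ref{LR}) cuts out a rational polyhedral cone. This cone is pointed, since the $\mu_j$ are dominant and $\mu=0$ forces $s=0$.
\end{proof}

We order $\Gamma$ by comparing the following data in turn: the sum of the heights of the $\mu_j$; the weights $\mu_{e^+}$, in a fixed order of the bands; the weights $\mu_{e^-}$; the weights $\nu_{n-1},\nu_{n-2},\ldots,\nu_1$; and the strings of $s_1,\ldots,s_n$. Weights are compared by $\prec$, and strings lexicographically. This total order is compatible with addition, and each element of $S$ has finitely many predecessors in $S$.

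The tensors $b_s=b_{s_1}\otimes\cdots\otimes b_{s_n}$ form a basis of $\nabla_\mu$. For $0\neq x\in\nabla_\mu$, let $v(x)$ be the largest $s$ for which $b_s$ occurs in $x$. Define a product $\nabla_\mu\otimes\nabla_{\mu'}\to\nabla_{\mu+\mu'}$ by braiding each $\nabla(\mu_j)$ past the $\nabla(\mu'_l)$ with $l<j$, and then multiplying in $A$.

\begin{proposition}\label{leading}
We have $v(xx')=v(x)+v(x')$ for non-zero $x\in\nabla_\mu$ and $x'\in\nabla_{\mu'}$. The values of $v$ on $\nabla_\mu^{\U}$ are exactly the elements of $S_n$ with first coordinates $\mu$.
\end{proposition}

\begin{proof}
By (\ref{braid}), a correction term in a braiding moves a positive sum of roots from a position $l$ to a position $j>l$. It lowers $\nu_l,\ldots,\nu_{j-1}$ and fixes the other partial sums. With proposition \ref{strings}, this gives $v(b_sb_{s'})=s+s'$, and the first claim follows.

For the second claim we need the following statement. Let $x\in V\otimes W$ be a non-zero weight vector which is \emph{primitive}, meaning that it is killed by all $E_i^{(a)}$ with $a\geq 1$. Write $x=\sum x_\eta$ with $x_\eta\in V_\eta\otimes W$, and let $\nu$ be the largest $\eta$ under $\prec$ with $x_\eta\neq0$. Then
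\begin{equation}\label{top}
(E_i^{(a)}\otimes 1)x_\nu=0\ \text{ for } a\geq 1,\qquad (1\otimes E_i^{(a)})x_\nu=0\ \text{ for } a>\langle\nu,\alpha_i^\vee\rangle.
\end{equation}

Since $x$ is primitive, applying $E_i^{(a)}$ to the second factor is the same as applying its antipode to the first factor. Thus, for all $\eta$ and $a$,
\begin{equation}\label{swap}
(1\otimes E_i^{(a)})x_\eta\in k^\times\,(E_i^{(a)}\otimes 1)x_{\eta-a\alpha_i}.
\end{equation}
Taking $\eta=\nu+a\alpha_i$ gives the first half of (\ref{top}).

Next let $d=\langle\nu,\alpha_i^\vee\rangle$, let $a>d$, and put $y=x_{\nu-a\alpha_i}$. Let operators act on the first factor of $y$. By (\ref{swap}) we have $E_i^{(a')}y=0$ for $a'>a$. For large $K$ we also have $F_i^{(K)}y=0$, so the commutation formula \cite[23.1.3]{Lu} gives
$$0=E_i^{(K+a)}F_i^{(K)}y=\sum_{u=0}^K\qb{d-a}{u}_{q_i}F_i^{(K-u)}E_i^{(K+a-u)}y=\qb{d-a}{K}_{q_i}E_i^{(a)}y.$$
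Up to sign, the last coefficient is that of $z^K$ in
$$\prod_{u=0}^{a-d-1}\bigl(1-q_i^{a-d-1-2u}z\bigr)^{-1}.$$
This series is not a polynomial, so the coefficient is non-zero for infinitely many $K$. Hence $E_i^{(a)}y=0$, and (\ref{swap}) gives the second half of (\ref{top}).

Take $V=\nabla(\mu_1)\otimes\cdots\otimes\nabla(\mu_{j-1})$ and $W=\nabla(\mu_j)$. By (\ref{eps}) and (\ref{top}) we can write $x_\nu=\sum y_b\otimes b$, where each $y_b$ is primitive of weight $\nu$ and each $b$ has $\varepsilon_i(b)\leq\langle\nu,\alpha_i^\vee\rangle$. By induction on $j$, the basis tensors of $x$ which maximize $(\nu_{j-1},\ldots,\nu_1)$ lexicographically satisfy (\ref{LR}) in positions $1,\ldots,j$.

An invariant is primitive of weight zero, so $v$ takes values in $S_n$ on $\nabla_\mu^{\U}$. The number of values of $v$ on a subspace equals its dimension, so (\ref{count}) finishes the proof.
\end{proof}

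Let $L=\OO^{\otimes m}$, with one factor for each band. Matrix coefficients give linear maps $[V]\to L$. We let $\U$ act on $L$ so that these maps are equivariant, and we give $L$ the product induced by $\beta$. This is the graph algebra of \cite{AGS}, \cite{BR} and \cite{BBJ}. Definition \ref{skein} gives an algebra map $\Sk\to L^{\U}$.

For a tuple $\lambda=(\lambda_e)$ of dominant weights in $X$, define $\mu(\lambda)$ by $\mu_{e^+}=\lambda_e$ and $\mu_{e^-}=\lambda_e^*$. The order on $\Gamma$ induces a total order on these tuples, which refines the componentwise order given by $\preceq$. Put
$$L_{\leq\lambda}=\sum_{\lambda'\leq\lambda}\ \bigotimes_e\OO_{\preceq\lambda'_e}.$$
By (F4) there is an equivariant map $\sigma_\lambda:L_{\leq\lambda}\to\nabla_{\mu(\lambda)}$ with kernel $L_{<\lambda}$. For $0\neq x\in L$, take the least $\lambda$ with $x\in L_{\leq\lambda}$. We call $v(x)=v(\sigma_\lambda(x))$ the \emph{leading exponent} of $x$.

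\begin{proposition}\label{symbols}
The map $\Sk\to L^{\U}$ is an isomorphism, and $v(\Sk\setminus 0)=S$. For non-zero $x,y\in\Sk$ we have $xy\neq 0$ and $v(xy)=v(x)+v(y)$. If $v(x)=v(y)$, then for some $a\in k^\times$ the element $x-ay$ is zero or has a smaller leading exponent.
\end{proposition}

\begin{proof}
Suppose that the weights of $V_e$ and $W_e$ are bounded by $\lambda_e$ and $\lambda_e'$. Then those of $V_e\otimes W_e$ are bounded by $\lambda_e+\lambda_e'$, and the corresponding weight space is $(V_e)_{\lambda_e}\otimes(W_e)_{\lambda'_e}$. So the maps in (F4) for $V_e\otimes W_e$ are the tensor products of those for $V_e$ and $W_e$, composed with the canonical maps
$$\Delta(\lambda_e+\lambda'_e)\to\Delta(\lambda_e)\otimes\Delta(\lambda'_e),\qquad \nabla(\lambda_e)\otimes\nabla(\lambda'_e)\to\nabla(\lambda_e+\lambda'_e).$$
The braiding is natural. Hence $\sigma_{\lambda+\lambda'}(xy)$ is obtained from $\sigma_\lambda(x)\otimes\sigma_{\lambda'}(y)$ by the shuffle used above, followed in each position by a fixed non-zero map $\nabla(\mu_j)\otimes\nabla(\mu_j')\to\nabla(\mu_j+\mu_j')$. By (F1), the result is a non-zero multiple of $\sigma_\lambda(x)\sigma_{\lambda'}(y)$. Proposition \ref{leading} now shows that $xy\neq0$ and $v(xy)=v(x)+v(y)$. The last claim follows from the definition of $v$.

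Let $T=(T(\lambda_e))$ and $\mu=\mu(\lambda)$, so that $[T]\cong\bigotimes T(\mu_j)$. The composite $[T]\to L_{\leq\lambda}\to\nabla_\mu$ is a tensor product of non-zero maps $T(\mu_j)\to\nabla(\mu_j)$. The tensor product of the resolutions in (F2) is a finite exact complex of good modules, so it stays exact on invariants. We get an exact sequence
\begin{equation}\label{resolution}
\bigoplus_j\bigl(T(\mu_1)\otimes\cdots\otimes T^1_j\otimes\cdots\otimes T(\mu_n)\bigr)^{\U}\to[T]^{\U}\to\nabla_\mu^{\U}\to 0.
\end{equation}
Exactness on the right shows, by induction on $\lambda$, that $\Sk\to L^{\U}$ is onto. With proposition \ref{leading}, it also shows that $v(L^{\U}\setminus 0)=S$.

Splitting colors into indecomposable summands shows that $\Sk$ is spanned by the spaces $[T]^{\U}$ just considered. Let $\Sk_{\leq\lambda}$ be the span of those with index at most $\lambda$. By (\ref{resolution}), an element of $[T]^{\U}$ killed by $\sigma_\lambda$ is a sum of tensors, each factoring through one map $T^1_j\to T(\mu_j)$. Moving that map to the other end of its band puts the tensor in $\Sk_{<\lambda}$. So $\Sk_{\leq\lambda}/\Sk_{<\lambda}$ injects into $\nabla_\mu$, and $\Sk\to L^{\U}$ is injective.
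\end{proof}

Theorem \ref{deform} now follows from a standard change of filtration, compare \cite{Ca} and \cite{RZ2}.

\begin{proposition}\label{refilter}
Let $y_1,\ldots,y_N\in\Sk$ have non-zero leading exponents which generate $S$. There is an $\N$-filtration with $F_0=k$ and $\gr\Sk\cong k^\alpha[S]$, in which the symbol of $y_j$ is a non-zero multiple of $x_{v(y_j)}$.
\end{proposition}

\begin{proof}
For each $s\in S$ choose a word $Y_s$ in the $y_j$ with $v(Y_s)=s$. By proposition \ref{symbols}, the $Y_s$ form a basis of $\Sk$.

A finitely generated commutative monoid is finitely presented. Choose finitely many pairs of words $(Y,Y')$ which present $S$ as a monoid, including the pairs $(y_iy_j,y_jy_i)$. Each pair gives a relation
$$Y-aY'=\sum_{s<v(Y)}a_sY_s,\qquad a\in k^\times.$$
Consider the differences $v(Y)-s$ occurring here, and the elements $v(y_j)$. They are finitely many positive elements of the ordered group $\Gamma$, so their convex hull misses $0$. Choose a homomorphism $\phi:\Gamma\to\Z$ which is positive on all of them.

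Give $y_j$ the degree $\phi(v(y_j))$, and let $F_d$ be spanned by the words of degree at most $d$. The relations $Y=aY'$ hold in $\gr\Sk$. Thus any two words with the same leading exponent agree there, up to a non-zero scalar. By induction on $d$, the $Y_s$ with $\phi(s)\leq d$ span $F_d$. They are independent, so their symbols $x_s$ form a basis of $\gr\Sk$ with the required products.
\end{proof}

\section{Proof of theorem \ref{interior}.}\label{proofofinterior}

We first find the interior of $S_n$, and then pass to the slice $S$. Let $s^+_\lambda,s^-_\lambda\in\Lambda$ index the highest and lowest weight vectors of $\nabla(\lambda)$.

\begin{proposition}\label{center}
The points $s^\pm_\lambda$ depend linearly on $\lambda$. The cone of $\Lambda$ has dimension $r+\ell$, and $s^+_\rho+s^-_\rho$ lies in its interior.
\end{proposition}

\begin{proof}
For $(\lambda,a)\in\Lambda$ put
$$\eta_u=\lambda-\sum_{l\geq u}a_l\alpha_{i_l},\qquad d_u=\langle\eta_{u+1},\alpha_{i_u}^\vee\rangle-a_u.$$
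The change of coordinates $(\lambda,a)\mapsto(\lambda,d)$ is linear and unimodular. We have $d_u\geq 0$, since $d_u$ is the value of $\varphi_{i_u}$ just before the $u$-th step in the computation of the string. The weight $\eta_u$ is the reflection of $\eta_{u+1}$ in $\alpha_{i_u}$, plus $d_u\alpha_{i_u}$. Therefore
$$\wt(\lambda,a)=w_0\lambda+\sum_u d_u\beta_u,$$
where $\beta_1,\ldots,\beta_\ell$ are the positive roots in the order given by the reduced word. In particular $s^-_\lambda$ has $d=0$. The point $s^+_\lambda$ has $a=0$, so it has $d_u=\langle\lambda,\alpha_{i_u}^\vee\rangle$.

Fix a sum of positive roots $\xi$. When $\lambda$ is far enough from the walls, the multiplicity of the weight $w_0\lambda+\xi$ equals the number of all $d\in\N^\ell$ with $\sum d_u\beta_u=\xi$. Hence each fixed $d\in\N^\ell$ occurs for all $\lambda$ far enough from the walls.

Let $K$ be large, and consider the point with $\lambda=(K+1)\rho$ and $d=(1,\ldots,1)$. It remains in $\Lambda$ when any one of its $r+\ell$ coordinates is changed by $\pm1$, so it is an interior point of a cone of full dimension. This point is $s^+_\rho+Ks^-_\rho$. A face containing $s^+_\rho+s^-_\rho$ contains both summands, so it is the whole cone.
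\end{proof}

Define
$$w=(s^+_{2\rho},\ s^+_\rho+s^-_\rho,\ \ldots,\ s^+_\rho+s^-_\rho,\ s^-_{2\rho})\in\Lambda^n.$$
This point has $\mu_j=2\rho$ for all $j$, and $\nu_1=\cdots=\nu_{n-1}=2\rho$.

\begin{proposition}\label{winterior}
The semigroup $S_n$ has rank $r+(n-2)(r+\ell)$, its image in $P^n$ under $\mu$ has rank $nr$, and $w\in\Int(S_n)$.
\end{proposition}

\begin{proof}
For $j=1$, condition (\ref{LR}) says that $s_1=s^+_{\mu_1}$. For any $j$ it gives $\langle\nu_j,\alpha_i^\vee\rangle\geq\varphi_i(s_j)$, so $\nu_j$ is dominant. When $\nu_n=0$, the condition for $j=n$ says that all $\varphi_i(s_n)$ vanish, that is, $s_n=s^-_{\nu_{n-1}^*}$.

Thus $S_n$ is linearly isomorphic to the set of $(\mu_1,s_2,\ldots,s_{n-1})\in P_+\times\Lambda^{n-2}$ which satisfy (\ref{LR}) for $1<j<n$. By proposition \ref{center}, the image of $w$ is interior to $P_+\times\Lambda^{n-2}$. The remaining inequalities are strict at $w$, because
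$$\varepsilon_i(s^+_\rho+s^-_\rho)\leq\varepsilon_i(s^+_\rho)+\varepsilon_i(s^-_\rho)=1<\langle2\rho,\alpha_i^\vee\rangle.$$
This proves the first and last claims. Finally $\mu_n^*=\mu_1+\sum_{1<j<n}\wt s_j$, and varying the string of $s_2$ moves this weight in the direction of every simple root. So the image of $\mu$ has full rank.
\end{proof}

For $SL_2$ the next proposition is due to Manon \cite{M1}, who identifies $w$ with the cycle through the leaves of a planar tree. In general we transfer the Gorenstein property from a ring of invariants by comparing Hilbert series, as in \cite{St} and \cite{M1}.

\begin{proposition}\label{gorenstein}
We have $\Int(S_n)=w+S_n$.
\end{proposition}

\begin{proof}
The semigroup $S_n$ does not depend on $k$, $q$ or $X$. So take $k=\C$, $q=1$ and $G$ simply connected. Then $A=\C[G/U]$, with $U$ a maximal unipotent subgroup. Put $C=(A^{\otimes n})^G$. By (\ref{count}), the $P^n$-graded Hilbert series of $C$ is
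$$H(z)=\sum_{s\in S_n}z^{\mu(s)}.$$

The ring $A$ has rational singularities \cite{KR}, so $C$ does too \cite{Bo}, and $C$ is Cohen--Macaulay. The ring $\C[G^n]$ is factorial, and $C$ is its ring of invariants under $G\times U^n$. This group is connected and has no non-trivial characters, so $C$ is factorial \cite[theorem 3.17]{PV}. It follows that $C$ is Gorenstein \cite[3.3.19]{BH}. Its canonical module, the module of top forms on the smooth locus, has a homogeneous generator of some degree $\kappa\in P^n$.

We compute $\kappa$. The canonical module of $A$ is generated by the invariant volume form on $G/U$, which has degree $2\rho$. Let $\delta\in C$ be the product of the $r$ invariant pairings in $\nabla(\omega_i)\otimes\nabla(\omega_i^*)$, placed in positions $1$ and $2$. The locus $\delta\neq0$ in $\operatorname{Spec}(A\otimes A)$ consists of the pairs of points of $G/U$ which lie over opposite Borel subgroups. As a $G$-variety it is the product of $G$ and an $r$-dimensional torus. Hence
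$$C[\delta^{-1}]\cong\C[\Z^r]\otimes A^{\otimes(n-2)},$$
compatibly with the gradings in positions $3,\ldots,n$. All units of this ring have degree zero in those positions, so $\kappa_j=2\rho$ for $j\geq3$. Since $n\geq4$ and the symmetric group permutes the positions, $\kappa=(2\rho,\ldots,2\rho)=\mu(w)$.

The Hilbert series of a graded Cohen--Macaulay ring determines that of its canonical module \cite{St}. This applies both to $C$ and to $\C[S_n]$, whose canonical module is spanned by $\Int(S_n)$ \cite[6.3.5]{BH}. Therefore
$$\sum_{s\in\Int(S_n)}z^{\mu(s)}=z^{\mu(w)}H(z).$$
By proposition \ref{winterior} we have $w+S_n\subset\Int(S_n)$. The two sets have the same finite size in every degree, so they are equal.
\end{proof}

Since $2\rho$ lies in the root lattice and $(2\rho)^*=2\rho$, we have $w\in\Gamma'$. The span of $\Gamma'$ thus meets the relative interior of the cone of $S_n$, and so
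$$\Int(S)=\Int(S_n)\cap\Gamma'=(w+S_n)\cap\Gamma'=w+S.$$
By proposition \ref{winterior}, the $mr$ equations defining this span are independent on $S_n$. The rank of $S$ is therefore
$$r+(2m-2)(r+\ell)-mr=(m-1)(r+2\ell)=-\chi(\Sigma)\dim G.$$
The following proposition completes the proof of theorem \ref{interior}.

\begin{proposition}\label{loops}
If $G$ is simply connected, then $\sum_{\gamma,i}v(Z_{\gamma,i})=w$.
\end{proposition}

\begin{proof}
Call the pairs $(j,j+1)$ and the pair $(1,n)$ the \emph{corners} of the disc. Each corner lies on exactly one boundary circle of $\Sigma$. Inside the disc, the loop $Z_{\gamma,i}$ consists of disjoint arcs, one for each corner $(j,l)$ of $\gamma$. Such an arc represents a coevaluation $k\to T(\omega)\otimes T(\omega^*)$. Here $\omega$ is $\omega_i$ or $\omega_i^*$, according to the direction of the arc.

The image of this coevaluation in $\nabla(\omega)\otimes\nabla(\omega^*)$ corresponds to the composite $\Delta(\omega)\to T(\omega)\to\nabla(\omega)$, which is non-zero in weight $\omega$. It is thus a non-zero multiple of $b_{s^+_\omega}\otimes b_{s^-_{\omega^*}}$, plus terms whose first factor has lower weight.

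On each band $e$, the tensor product of the colors of the strands has a one dimensional top weight space, of some weight $\lambda_e$. By (F1), up to a non-zero scalar, $\sigma_\lambda$ projects each end of a strand to its module $\nabla$ and then multiplies in $A$ at each position. The lower terms of the coevaluations can only lower the partial sums $\nu_j$. By proposition \ref{strings}, $v(Z_{\gamma,i})$ is then a sum over the corners $(j,l)$ of $\gamma$, each contributing $s^+_\omega$ in position $j$ and $s^-_{\omega^*}$ in position $l$.

After summing over $\gamma$ and $i$, every corner contributes $s^+_\rho$ in position $j$ and $s^-_\rho$ in position $l$. The total is $w$.
\end{proof}

\section{Proof of theorem \ref{maintheorem}.}\label{proofofmain}

We need three results from noncommutative algebra.

\begin{enumerate}
\item[(N1)] Let $S$ be the set of lattice points of a pointed rational polyhedral cone. Then $k^\alpha[S]$ is a Noetherian domain and a maximal order. If $k[S]$ is Gorenstein, then $k^\alpha[S]$ has finite injective dimension \cite{RZ1}.

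\item[(N2)] Let $R$ be a connected graded Noetherian algebra of finite injective dimension. Suppose that each graded prime quotient of $R$, other than $k$, contains a non-zero homogeneous normal element of positive degree. Then $R$ is Auslander--Gorenstein and Cohen--Macaulay \cite{Zh}.

\item[(N3)] Let $R$ be $\N$-filtered, with $\gr R$ connected and Noetherian. Then $R$ is finitely generated and Noetherian, and $\GK R=\GK\gr R$. If $\gr R$ is a domain and a maximal order, then so is $R$ \cite[5.1.6]{MR}. If $\gr R$ is Auslander--Gorenstein and Cohen--Macaulay, then so is $R$ \cite{Bj}, \cite[lemma 4.4]{SZ}.
\end{enumerate}

By theorem \ref{deform} we have $\gr\Sk=k^\alpha[S]$. The Gelfand--Kirillov dimension of this algebra is the rank of $S$. Hence parts (1) and (2) follow from theorem \ref{interior}, (N1) and (N3).

Theorem \ref{interior} also shows that $k[S]$ is Gorenstein, so $k^\alpha[S]$ has finite injective dimension by (N1). It is generated by the normal homogeneous elements $x_s$ with $s\neq0$, and one of these survives in any graded prime quotient other than $k$. Now (N2) and (N3) give part (3). This proves theorem \ref{maintheorem}.

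The next corollary applies at the roots of unity where the quantum Frobenius map makes $L$ finite over a central subalgebra, as in \cite{GJS}.

\begin{corollary}
Suppose that $\Sk$ satisfies a polynomial identity. Then its center is a finitely generated normal domain, over which $\Sk$ is a finitely generated maximal Cohen--Macaulay module.
\end{corollary}

\begin{proof}
A prime ring with a polynomial identity shares a non-zero ideal with its trace ring, so the maximal order $\Sk$ equals its trace ring. Since $\Sk$ is a finitely generated algebra, it follows that it is finite over a finitely generated center \cite[section 13.9]{MR}. The center of a maximal order is integrally closed \cite[section 5.1]{MR}. For a finitely generated algebra which is finite over its center, the Cohen--Macaulay property used here implies the Cohen--Macaulay property as a module over the center \cite{BM}.
\end{proof}

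\section{The boundary loops}\label{boundary}

Let $G$ be simply connected. We index the $pr$ pairs $(\gamma,i)$ by a single letter $a$, and put $z_a=v(Z_a)\neq0$. Theorem \ref{relative} rests on the following consequence of the equation $\sum z_a=w$.

\begin{proposition}\label{free}
Let $S_0$ be the set of $s\in S$ such that $s-z_a\notin S$ for all $a$. Every element of $S$ can be written uniquely as $s_0+\sum u_az_a$, with $s_0\in S_0$ and $u_a\in\N$.
\end{proposition}

\begin{proof}
Let $f$ be the primitive integral linear form on the group $\Z S$ which defines a facet of the cone. Take a lattice point with $f=1$, and add a large multiple of a lattice point in the relative interior of that facet. The result lies in $\Int(S)=w+S$ and has $f=1$. Hence $f(w)=1$.

By proposition \ref{loops}, $f$ therefore takes the value $1$ on exactly one $z_a$ and vanishes on the others. Say that $f$ has type $a$. Every type occurs, since the cone is pointed. Let $u_a(s)$ be the minimum of $f(s)$ over the forms of type $a$. Adding $z_a$ to $s$ raises $u_a(s)$ by one and leaves the other minima unchanged. A point of $\Z S$ lies in $S$ exactly when all $u_a(s)\geq0$, and in $S_0$ exactly when all $u_a(s)=0$. So $u_a=u_a(s)$ gives the unique decomposition.
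\end{proof}

Apply proposition \ref{refilter} to a list of elements which includes the $Z_a$, and let $Y_s$ be the basis constructed there. Fix $t\in k^{pr}$. By proposition \ref{free}, the symbols of the elements
$$Y_{s_0}\prod_a(Z_a-t_a)^{u_a},\qquad s_0\in S_0,\ u\in\N^{pr},$$
form a basis of $k^\alpha[S]$. These elements are thus a basis of $\Sk$ adapted to the filtration. This shows that the $Z_a$ are algebraically independent and that $\Sk$ is free over the ring which they generate. It also shows that the central elements $x_{z_a}$ form a regular sequence in $k^\alpha[S]$.

The kernel of $\Sk\to\Sk_t$ is spanned by the basis elements with $u\neq 0$. Hence
$$\gr\Sk_t\cong k^\alpha[S]/(x_{z_a}).$$
Dividing by a central regular element preserves finite injective dimension, by the lemma of Rees. Dividing by a homogeneous one of positive degree lowers the order of the pole of the Hilbert series at $1$ by one. The quotient is still generated by normal homogeneous elements, so (N2) and (N3) apply. This proves theorem \ref{relative}.

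\begin{example}
Let $G=SL_2$. A point of $S$ is determined by the integers $\mu_j$ and $\nu_j$. They weight the edges of a trivalent spine of $\Sigma$, subject to the triangle inequalities and a parity condition at each vertex. These weightings index the multicurves on $\Sigma$. The point $w$ gives every edge the weight $2$, and corresponds to the multicurve $\partial\Sigma$.
\end{example}

\begin{example}
Let $G=SL_3$ and let $\Sigma$ be a pair of pants. Then $\Sk$ has dimension $8$, and each $\Sk_t$ has dimension $2$. For $q=1$ and $k=\C$, the algebra $\Sk$ is the coordinate ring of a singular hypersurface in $\C^9$ \cite{La}. So finite injective dimension cannot be strengthened to finite global dimension in theorem \ref{maintheorem}.
\end{example}

\begin{example}
The condition $\chi(\Sigma)<0$ cannot be dropped. Let $\Sigma$ be an annulus, and take $G=PGL_4$, $q=1$ and $k=\C$. Then $\Sk$ is the ring of invariants of $\Z/4$ acting on $\C[y_1,y_2,y_3]$ with weights $(1,2,3)$. This group contains no pseudo-reflections and its generator has determinant $-1$, so the ring is not Gorenstein \cite[section 6.4]{BH}.
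\end{example}

\end{document}
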